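\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Short Proofs for the Price of Anarchy of\\ Geometric Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network Creation Games describe how a network emerges when every node pays for its own links and wants to be close to all other nodes. Bil\`o, Friedrich, Lenzner and Melnichenko [SPAA'19] introduced the version on weighted host graphs, in which an edge costs $\alpha$ times its weight. Their main result is that the Price of Anarchy equals $(\alpha+2)/2$ for metric weights, even for tree metrics, and is at most $((\alpha+2)/2)^2$ for arbitrary weights. We give a short, self-contained proof of all three bounds. For metric weights we trim the original argument and keep its key step. For arbitrary weights, where the original proof is longest, we replace it by a few lines based on the fact that an equilibrium costs no more than any of its subnetworks. This gives the stronger bound $\alpha+1$, which also halves the later bound $2(\alpha+1)$ of Friedemann et al.\ [SPAA'21].
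\end{abstract}

\section{Introduction}
In classical network design a single planner weighs the cost of building links against the length of the resulting routes~\cite{JLK78}. Many real networks have no such planner, since their links are built by participants who each follow their own interest. The Network Creation Game of Fabrikant et al.~\cite{Fab03} is a standard model for this situation, and the Price of Anarchy~\cite{KP99} measures how much more a stable outcome can cost than a planned one.

Links in a physical network have lengths, which affect both their price and their usefulness. Bil\`o, Friedrich, Lenzner and Melnichenko~\cite{BFLM19} added lengths to the game and showed that the Price of Anarchy then grows linearly with the price per unit of length. Our aim is to prove their bounds with as little work as possible.

\subsection{Model and Notation}
In the \emph{Generalized Network Creation Game (GNCG)} of~\cite{BFLM19} we are given a parameter $\alpha>0$ and a complete undirected \emph{host graph} $H$ on a set $V$ of $n$ agents, with finite edge weights $w(u,v)\ge 0$. A strategy of agent $u$ is a set $S_u\subseteq V\setminus\{u\}$. She buys, and \emph{owns}, the edges $(u,v)$ with $v\in S_u$. The bought edges form a network $G$ on $V$ with shortest path distances $d_G$, and agent $u$ pays
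\[
\cost(u,G)=\alpha\sum_{v\in S_u}w(u,v)+\sum_{v\in V}d_G(u,v).
\]
The network is in \emph{Nash Equilibrium (NE)} if no agent can lower her cost by changing only her own strategy. A NE is connected, because every agent can secure a finite cost by buying all her incident edges. Moreover, no edge of positive weight is bought by both endpoints, because either could drop it.

For a spanning subgraph $N$ of $H$ with total edge weight $w(N)$, the \emph{social cost} is
\[
\cost(N)=\alpha\, w(N)+2\sum_{\{u,v\}}d_N(u,v),
\]
where the sum runs over unordered pairs of distinct nodes. For a NE this is the sum of the agents' costs. A \emph{social optimum} $\OPT$ minimizes the social cost. The \emph{Price of Anarchy (PoA)} for a given $\alpha$ is the supremum of $\cost(G)/\cost(\OPT)$ over all host graphs with $\cost(\OPT)>0$ and all their NE networks $G$.

\paragraph{Model Variants}
In the M--GNCG the weights obey the triangle inequality. In its special case, the T--GNCG, they are the distances in a weighted tree on $V$.

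\subsection{Related Work}
The game with unit weights is due to Fabrikant et al.~\cite{Fab03}. Among the many papers on its PoA are those of Albers et al.~\cite{Al06} and Demaine et al.~\cite{De12}. Unweighted host graphs that need not be complete were studied in~\cite{De09}.

For weighted host graphs, Bil\`o et al.~\cite{BFLM19} proved that the PoA is at most $(\alpha+2)/2$ in the M--GNCG, at least $(\alpha+2)/2$ in the T--GNCG, and at most $((\alpha+2)/2)^2$ in the GNCG. These are Theorems~1, 15 and~20 of their full version. They conjectured that $(\alpha+2)/2$ is the right value for arbitrary weights too.

Friedemann et al.~\cite{FFG21} proved the bound $2(\alpha+1)$ for arbitrary weights. Gawendowicz, Lenzner and Weyand~\cite{GLW25} carried that proof over to a bilateral game, and our description follows their account. For each edge of $\OPT$ one fixes a shortest path in the equilibrium between its endpoints. One then estimates three quantities separately: the distance cost, the price of the edges on these paths, and the price of the remaining edges.

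For a different purpose, Gawendowicz et al.\ also observe that an equilibrium costs no more than one of its shortest path trees. Deviations in which an agent keeps only her edges in such a tree go back to Albers et al.~\cite{Al06}.

\subsection{Our Contribution}
We prove the three bounds of Bil\`o et al.\ for every $\alpha>0$, without relying on any earlier result. Table~\ref{tab:overview} compares the proofs.

\begin{table}[ht]
\centering\small
\caption{The bounds and what their proofs use.}\label{tab:overview}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Model} & \textbf{Earlier work} & \textbf{This paper}\\
\midrule
M--GNCG & $\le\frac{\alpha+2}{2}$~\cite{BFLM19}: spanner lemma, two further deviations, a cost ratio for each pair & $\le\frac{\alpha+2}{2}$ (Thm.~\ref{thm:metric}): one inequality, summed over pairs\\
T--GNCG & $\ge\frac{\alpha+2}{2}$~\cite{BFLM19}: three types of deviation, the optimum and its cost & $\ge\frac{\alpha+2}{2}$ (Thm.~\ref{thm:tree}): one identity, optimum not needed\\
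GNCG & $\le(\frac{\alpha+2}{2})^2$~\cite{BFLM19}: additions, swaps, deletions, nested cases, induction along a path\newline $\le 2(\alpha+1)$~\cite{FFG21}: three separate estimates & $\le\alpha+1$ (Thm.~\ref{thm:general}): one comparison with a subnetwork, no cases\\
\bottomrule
\end{tabularx}
\end{table}

The main simplification concerns arbitrary weights. We take the paths of~\cite{FFG21} and apply the observation of~\cite{GLW25} to their union instead of a tree. This bounds edge cost and distance cost in one step and yields $\alpha+1$, which is smaller than both earlier bounds for every $\alpha>0$. The two ingredients are known, but we have not seen this combination or the resulting bound before.

For the tight metric bound the gain is modest. Our proofs are shorter, but they contain no new idea. The accounting by pairs, the step in which two agents each consider an edge to a third node, and the lower bound instance (up to scaling) all come from~\cite{BFLM19}.

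\section{Preliminaries}
We need two facts about equilibria, both valid for arbitrary weights. The first expresses that nobody wants to buy an edge.

\begin{lemma}\label{lem:buy}
Let $G$ be in NE, let $u\neq z$ be nodes, and let $U\subseteq V$. Then
\[
\sum_{t\in U}\bigl(d_G(u,t)-d_G(z,t)\bigr)\le(\alpha+|U|)\,w(u,z).
\]
\end{lemma}
\begin{proof}
If $u$ adds $z$ to her strategy, she pays at most $\alpha\,w(u,z)$ more. None of her distances grows, and her distance to each $t\in U$ becomes at most $w(u,z)+d_G(z,t)$. Her savings cannot exceed the price.
\end{proof}

\noindent With $U=\{z\}$ the lemma reads
\begin{equation}\label{eq:stretch}
d_G(u,z)\le(\alpha+1)\,w(u,z).
\end{equation}
The second fact expresses that nobody wants to drop edges. It is needed only in Section~\ref{sec:general}.

\begin{lemma}\label{lem:drop}
If $G$ is in NE, then $\cost(G)\le\cost(F)$ for every spanning subgraph $F$ of $G$.
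\end{lemma}
\begin{proof}
Suppose that a single agent $u$ drops all edges that she owns outside $F$. The resulting network still contains $F$. Since the move does not lower her cost, $\cost(u,G)$ is at most the price of her edges in $F$ plus $\sum_{v\in V}d_F(u,v)$. Summing over $u$ gives the claim, as every edge of positive weight has just one owner.
\end{proof}

\section{Host Graphs with Metric Weights}
For metric weights every network $N$ satisfies $d_N(u,v)\ge w(u,v)$. This lets us compare an equilibrium with the optimum one pair at a time.

\begin{theorem}\label{thm:metric}
Every NE $G$ of the M--GNCG satisfies $\cost(G)\le\frac{\alpha+2}{2}\,\cost(\OPT)$.
\end{theorem}
\begin{proof}
Let $p_N(u,v)$ be $\alpha\,w(u,v)$ if $(u,v)$ is an edge of $N$, and $0$ otherwise. We show for all $u\ne v$ that
\begin{equation}\label{eq:pair}
p_G(u,v)+2d_G(u,v)\le p_{\OPT}(u,v)+(\alpha+2)\,d_{\OPT}(u,v).
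\end{equation}
Summed over all pairs, the left side is $\cost(G)$ and the right side is at most $\frac{\alpha+2}{2}\cost(\OPT)$.

If $(u,v)$ is an edge of $G$, the left side of~\eqref{eq:pair} equals $(\alpha+2)w(u,v)$, which is at most the right side. If it is an edge of $\OPT$ only, the right side equals $2(\alpha+1)w(u,v)$ and~\eqref{eq:stretch} applies. Otherwise a shortest $u$--$v$ path in $\OPT$ has an inner node $z$. Lemma~\ref{lem:buy}, for $u$ with $U=\{z,v\}$ and for $v$ with $U=\{z,u\}$, gives
\begin{align*}
d_G(u,v)+d_G(u,z)-d_G(v,z)&\le(\alpha+2)\,w(u,z),\\
d_G(u,v)+d_G(v,z)-d_G(u,z)&\le(\alpha+2)\,w(v,z).
\end{align*}
Their sum yields~\eqref{eq:pair}, because $w(u,z)+w(v,z)\le d_{\OPT}(u,v)$.
\end{proof}

\subsection{Tree Metrics}
The matching lower bound compares two stars. The same stability test for stars appears in~\cite{FFG21} for Euclidean weights.

\begin{theorem}\label{thm:tree}
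The PoA of the T--GNCG is at least $\frac{\alpha+2}{2}$.
\end{theorem}
\begin{proof}
Let the weights be the distances in a star $T$ with $m\ge1$ edges of weight $1$ and one more edge, of weight $\alpha/2$, which ends in a leaf $h$. Let $G$ be the spanning star with center $h$ in which $h$ owns every edge. For distinct $x,y\ne h$ we have $w(x,y)\ge1$ and
\[
d_G(x,y)=w(x,h)+w(h,y)=w(x,y)+\alpha .
\]

Agent $h$ has nothing left to buy, and dropping an edge disconnects her. Any other agent $x$ can only buy edges. Whatever set she buys, her distance to $h$ stays $w(x,h)$, and she still reaches every node outside that set through $h$. So each new edge $(x,y)$ saves her at most $\alpha$, at a price of $\alpha\,w(x,y)\ge\alpha$. Hence $G$ is in NE.

Each edge of a spanning star separates $n-1$ pairs, so the social cost of such a star is $\alpha+2(n-1)$ times its weight. Therefore
\[
\frac{\cost(G)}{\cost(\OPT)}\ge\frac{\cost(G)}{\cost(T)}=\frac{w(G)}{w(T)}=\frac{m(1+\alpha/2)+\alpha/2}{m+\alpha/2},
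\]
which tends to $\frac{\alpha+2}{2}$ as $m\to\infty$.
\end{proof}

\noindent Since tree metrics are metrics, Theorems~\ref{thm:metric} and~\ref{thm:tree} give the tight bound.

\begin{corollary}
For every $\alpha>0$, the PoA of the M--GNCG and of the T--GNCG equals $\frac{\alpha+2}{2}$.
\end{corollary}

\section{General Weighted Host Graphs}\label{sec:general}
Without the triangle inequality, an edge of $G$ can be heavier than the distance between its endpoints in $\OPT$, and~\eqref{eq:pair} can fail. Lemma~\ref{lem:drop} spares us from examining such edges. It is enough to find one cheap network inside $G$.

\begin{theorem}\label{thm:general}
Every NE $G$ of the GNCG satisfies $\cost(G)\le(\alpha+1)\,\cost(\OPT)$. In particular, the PoA is less than $\left(\frac{\alpha+2}{2}\right)^2=\alpha+1+\frac{\alpha^2}{4}$.
\end{theorem}
\begin{proof}
By~\eqref{eq:stretch}, for each edge $(x,y)$ of $\OPT$ we can choose an $x$--$y$ path in $G$ of weight at most $(\alpha+1)w(x,y)$. Let $F$ be the union of these paths. Then $w(F)\le(\alpha+1)w(\OPT)$. Replacing each edge of a shortest path in $\OPT$ by its chosen path shows that $d_F(u,v)\le(\alpha+1)d_{\OPT}(u,v)$ for all $u,v$. By Lemma~\ref{lem:drop},
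\[
\cost(G)\le\cost(F)\le(\alpha+1)\,\cost(\OPT).\qedhere
\]
\end{proof}

This proof uses only~\eqref{eq:stretch} and Lemma~\ref{lem:drop}, and these two facts alone give nothing better. In a triangle with weights $0$, $1$ and $\alpha+1$, the path formed by the lightest and the heaviest edge satisfies both, although it is not in NE. It costs $\alpha+1$ times as much as the path formed by the two lighter edges. Similar instances appear in~\cite{BFLM19,GLW25}.

\section{Conclusion}
The Price of Anarchy bounds of Bil\`o et al.\ follow from two elementary facts: in equilibrium no agent wants one more edge, and no agent wants to drop any set of her edges. The first gives the tight upper bound for metric weights. Together they place the Price of Anarchy for arbitrary weights between $(\alpha+2)/2$, by Theorem~\ref{thm:tree}, and $\alpha+1$, so the remaining gap is a factor below~$2$.

We have not settled the conjecture of~\cite{BFLM19} that the lower value is correct. The triangle above shows that a proof must use more about equilibria than Theorem~\ref{thm:general} does, for example Lemma~\ref{lem:buy} with $|U|\ge2$.

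\end{document}
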